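# Monotonicity of the pinning region of discrete quantum droplets and bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discrete quantum droplets and bubbles of the quadratic-cubic discrete nonlinear Schrödinger equation are multistable in an interval of chemical potentials, the pinning region. Its width has been approximated for weak and for strong coupling, and computed numerically in between. We prove a result that holds at every coupling: both boundaries of the region move continuously and strictly monotonically toward the Maxwell point as the coupling grows. Every other chemical potential in the bistable range therefore has a unique critical coupling. Arbitrarily wide droplets and bubbles exist below it and do not exist above it. The same theorem shows that propagation failure in the cubic discrete Nagumo equation is never re-entrant. The proof determines the sign of an exponentially small quantity without estimating it, by applying the maximum principle to kinks with complex positions.

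## 1. Introduction

Quantum droplets are self-bound states of Bose mixtures in which quantum fluctuations balance the mean-field interaction [1]. In one dimension, the fluctuations contribute a quadratic attraction. In a deep optical lattice, the condensate is then described by a discrete nonlinear Schrödinger (DNLS) equation with quadratic and cubic terms, which supports many coexisting droplets [2].

Kusdiantara, Susanto, Adriano and Karjanto [3] explained this multistability by homoclinic snaking. A wide droplet or bubble consists of two kinks, so the snake occupies the interval of chemical potentials in which a stationary kink exists. They approximated the width $W(C)$ of this interval by a one-active-site reduction for small coupling $C$. For large $C$, they used the variational estimate $W\approx24\pi^5C^2e^{-3\pi^2\sqrt C}$. They also observed numerically that the interval shrinks as $C$ grows.

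Other results on the width are likewise confined to one of the two limits. Formal exponential asymptotics gives refined strong-coupling predictions for bistable lattices [4], for the present model [5], and for the closely related dark solitons of the DNLS equation [6]. Snaking and stability have been proved near the anti-continuum limit, or under hypotheses on the kinks [7, 8]. A recent rigorous study of the discrete Allen–Cahn equation treats very fine and coarse lattices and leaves the intermediate regime open [9].

The stationary problem is equivalent to that of the cubic discrete Nagumo equation. There, fronts are pinned at weak coupling [10] and, away from the Maxwell point, travel at strong coupling [11]. To our knowledge, it has not been shown that a single transition separates these regimes. Bistability alone cannot imply this, since for other nonlinearities the pinning interval can collapse to a point at a finite coupling [12, 13, 14].

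The aim of this paper is to prove that the pinning regions are strictly nested for all $C>0$. The difficulty is that the derivative of the width is a lattice sum whose terms cancel beyond all orders as $C\to\infty$. We obtain its sign by complex analysis. The use of complex continuation to exclude a continuum of connecting orbits goes back to Ushiki [15]. Here we use it to control the dependence on the coupling.

Section 2 introduces the model and states the results. Section 3 studies solutions on a half-lattice. Section 4 joins two such solutions into a kink and proves the theorems. Section 5 concludes.

## 2. Mathematical model and main results

We consider the equation of [3],
$$i\partial_t\phi_n=-\mu\phi_n-\tfrac C2\Delta\phi_n-|\phi_n|\phi_n+|\phi_n|^2\phi_n,\qquad \Delta\phi_n=\phi_{n+1}-2\phi_n+\phi_{n-1}.$$
Its nonnegative stationary solutions satisfy
$$\tfrac C2\Delta\phi_n+\mu\phi_n+\phi_n^2-\phi_n^3=0. \tag{1}$$
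For $-1/4<\mu<0$ there are three uniform solutions $0<\phi^{(1)}<\phi^{(2)}$. The Maxwell point is $\mu=-2/9$. A *kink* is an increasing solution that connects $0$ to $\phi^{(2)}$. The *pinning region* is the set of $\mu\in(-1/4,0)$ for which a kink exists.

**Theorem 1.** *For every $C>0$, the pinning region is an interval $[\mu_-(C),\mu_+(C)]$. The functions $\mu_\pm$ are continuous. As $C$ increases from $0$ to $\infty$,*

- *$\mu_-$ increases strictly from $-1/4$ to $-2/9$;*
- *$\mu_+$ decreases strictly from $0$ to $-2/9$.*

*In particular, $W=\mu_+-\mu_-$ is strictly decreasing on $(0,\infty)$. For each $\mu\ne-2/9$ there is a unique $C_*(\mu)\in(0,\infty)$ such that a kink exists if and only if $C\le C_*(\mu)$.*

A *droplet* is a positive solution of (1) that tends to $0$ at both ends and has a single hump. Its width is the number of sites above $\phi^{(1)}$. A *bubble* is a positive solution that tends to $\phi^{(2)}$ and has a single dip. Its width is the number of sites below $\phi^{(1)}$. We set $C_*(-2/9)=\infty$.

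**Corollary.** *If $C<C_*(\mu)$, there are onsite and offsite droplets and bubbles of arbitrarily large width. If $C>C_*(\mu)$, the widths of all droplets and bubbles are bounded.*

To expose the symmetry of the problem, we put
$$\phi_n=\tfrac13+s\,u_n,\qquad s=\sqrt{\mu+\tfrac13},\qquad \kappa=\frac{2s^2}{C},\qquad F=\frac{\mu+2/9}{3s^3}.$$
Equation (1) becomes
$$\Delta u_n+\kappa f_F(u_n)=0,\qquad f_F(u)=u-u^3+F. \tag{2}$$
Equivalently, $u_{n+1}+u_{n-1}=P(u_n)-\kappa F$, where $P(u)=\kappa u^3+(2-\kappa)u$.

The bias $F$ increases with $\mu$ and ranges over $(-F_0,F_0)$, where $F_0=2/(3\sqrt3)$. We denote the zeros of $f_F$ by $a_-(F)<a_0(F)<a_+(F)$. The map $(u_n,F)\mapsto(-u_{-n},-F)$ preserves kinks and exchanges droplets with bubbles.

**Theorem 2.** *There is a continuous, strictly increasing bijection $F_c:(0,\infty)\to(0,F_0)$ such that Equation (2), with $|F|<F_0$, has a kink if and only if $|F|\le F_c(\kappa)$.*

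An affine change of variable also turns the stationary Nagumo equation $d\Delta x+x(1-x)(x-\alpha)=0$ into (2), with $F$ depending only on $\alpha$ and $\kappa\propto1/d$. Thus, for each $\alpha\in(0,1)\setminus\{1/2\}$, the couplings that admit a standing monotone front form a single interval $(0,d_*(\alpha)]$.

## 3. Half-lattice solutions

### 3.1. Real boundary values

Write $f=f_F$, $a=a_+(F)$ and $z_*=\max\{0,a_0(F)\}$. On $[z_*,a]$, the function $f$ is nonnegative and strictly concave. Consider
$$\Delta u_n+\kappa f(u_n)=0\quad(n\ge1),\qquad u_0=z,\qquad u_n\to a. \tag{3}$$
A subsolution satisfies the difference equation with "$\ge$" in place of "$=$".

**Lemma 1.** *For $z\ge z_*$, problem (3) has exactly one solution with $u_n>z_*$ for all $n\ge1$. It depends analytically on $(z,\kappa,F)$ and lies above every bounded subsolution with the same boundary value. If $z<a$, it is increasing and concave.*

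*The operator $L=-\Delta+\kappa(3u_n^2-1)$ obeys the maximum principle: if $h$ is bounded, $h_m\ge0$ and $(Lh)_n\ge0$ for $n>m$, then $h_n\ge0$ for $n\ge m$.*

*Proof.* There is $c>0$ with $f(z_*+t)\ge ct$ for small $t>0$. Hence, for large $N$ and small $\varepsilon$,
$$v_n=z_*+\varepsilon\sin\frac{\pi(\min\{n,N\}-1/2)}{2N-1} \tag{4}$$
is a subsolution with $v_0<z_*<v_1$. Large constants are supersolutions. Monotone iteration therefore gives a maximal bounded solution, which lies above every bounded subsolution, including $v$. It is concave if $z\le a$ and convex if $z\ge a$, so it converges monotonically to $a$.

Let $z_*+\bar t$ be this solution and $z_*+t$ another one. Summation by parts gives
$$0\ge-t_0(\bar t_1-t_1)=\kappa\sum_{n\ge1}t_n\bar t_n\Big[\frac{f(z_*+t_n)}{t_n}-\frac{f(z_*+\bar t_n)}{\bar t_n}\Big].$$
Since $f(z_*+t)/t$ is strictly decreasing, $t=\bar t$.

Finally, $Lt=\kappa\,(f(u)-tf'(u))$ is bounded below by a positive constant for $n\ge1$, and so is $t$. This gives the maximum principle and the invertibility of $L$ on $\ell^\infty$. Analyticity follows from the implicit function theorem. ∎

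We define the forward and backward maps
$$g_F(z)=u_1,\qquad b_F(w)=P(w)-\kappa F-g_F(w).$$
Then $u_{n+1}=g_F(u_n)$ and $b_F(g_F(z))=z$. The derivatives $\psi=\partial_zu$, $\chi=\partial_Fu$ and $\eta=\kappa\partial_\kappa u$ satisfy
$$L\psi=0,\qquad L\chi=\kappa,\qquad L\eta=\kappa f(u),\qquad \psi_0=1,\quad\chi_0=\eta_0=0.$$
Thus $\psi_n,\chi_n>0$ for $n\ge1$, and $\psi$ decays exponentially. Moreover, $L\,\partial_z\psi=-6\kappa u\psi^2$ and $L\,\partial_F\psi=-6\kappa u\psi\chi$. By the maximum principle,
$$g_F\text{ is increasing and concave},\qquad b_F\text{ is convex},\qquad \partial_Fb_F<0,\qquad \partial_Fb_F'\ge0. \tag{5}$$

Green's identity reads $h_1=\sum_{n\ge1}\psi_n(Lh)_n$ for bounded $h$ with $h_0=0$. Put $q_n=u_{n+1}-u_n$ and $r_n=g_F'(u_n)=\psi_{n+1}/\psi_n$. Since $\kappa f(u_n)=q_{n-1}-q_n$, we obtain
$$Y_F(z):=q_0-\eta_1=\sum_{n\ge0}(\psi_n-\psi_{n+1})q_n=(1-r_0)q_0+r_0Y_F(g_F(z)). \tag{6}$$
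This is the derivative of the flux $q_0/\kappa$ with respect to the coupling $1/\kappa$. The proof of Theorem 2 compares its values on the two sides of a kink.

### 3.2. Dependence on the bias

**Lemma 2.** *If $z_*\le z<a$, then $\partial_FY_F(z)\ge0$.*

*Proof.* Green's identity gives $\partial_Fq_0=\kappa\sum_{n\ge1}\psi_n$, so $\partial_FY_F=-\kappa\sum_{n\ge1}\kappa\partial_\kappa\psi_n$. Also,
$$L(\kappa\partial_\kappa\psi)=-\kappa(3u^2-1+6u\eta)\psi.$$
Pairing this with $\chi$ yields
$$\partial_FY_F=\kappa\sum_{n\ge1}\psi_n\chi_n\,(3u_n^2-1+6u_n\eta_n). \tag{7}$$
We must control the sites with $3u_n^2<1$. Set
$$\ell=a-z,\qquad M=3a^2-1,\qquad \xi_n=\frac{u_n-z}{\ell},\qquad p_n=\frac{\eta_n}{\ell},\qquad V_n=M\chi_n.$$
Since $f(z)=\ell(a^2+az+z^2-1)\ge0$, we have
$$a^2+az+z^2=3z^2+3z\ell+\ell^2\ge1. \tag{8}$$

*Step 1: bounds on $p$.* Concavity of $g_F$ gives $q_{n+1}\le r_nq_n$. Convexity of $b_F$ gives
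$$\frac1{r_n}=b_F'(u_{n+1})\ge\frac{b_F(u_{n+1})-b_F(u_n)}{q_n}=1+\frac{\kappa f(u_n)}{q_n}\ge1,$$
so $\psi$ is nonincreasing. Differentiating $u_{n+1}=g_F(u_n)$ in $\kappa$, we find
$$\eta_{n+1}=r_n(\eta_n+j_n),\qquad j_n=\sum_{k>n}\frac{\psi_k}{\psi_{n+1}}(q_{k-1}-q_k)\le q_n.$$
The sequence $e_n=j_n-q_n/3$ tends to zero. From $j_n=q_n-q_{n+1}+r_{n+1}j_{n+1}$,
$$e_n\ge\tfrac\kappa3\,[2f(u_{n+1})-f(u_{n+2})]+r_{n+1}e_{n+1}.$$
The bracket is nonnegative because $f$ is concave and nonnegative and $q_{n+1}\le q_n$. Hence $j_n\ge q_n/3$. Since $\eta_n=\sum_{k<n}(\psi_n/\psi_k)j_k$, it follows that
$$\tfrac13\psi_n\xi_n\le p_n\le\xi_n. \tag{9}$$

*Step 2: a bound on $V$.* The sequence $h=3p+3\xi-2(1-\psi)-V$ vanishes at $n=0$. With $t=a-u_n\in(0,\ell)$,
$$\frac{(Lh)_n}{\kappa}=\frac{6f(u_n)}{\ell}+(3u_n^2-1)(3\xi_n-2)-M=\frac{3t}{\ell}\,\big[M-2a\ell+t(\ell-t)\big].$$
By (8), $M-2a\ell=a^2+2az-1\ge0$. Therefore
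$$V_n\le3p_n+3\xi_n-2(1-\psi_n). \tag{10}$$

*Step 3: a pointwise inequality.* We claim that, at a site with $3u^2<1$ and $V>1$,
$$(V-1)(1-3u^2)\le6u\eta V. \tag{11}$$
By (8), $1-3u^2\le\ell^2(1-3\xi^2)+3z\ell(1-2\xi)$. Also $3\xi(1-2\xi)\le1-3\xi^2$ for all $\xi$. Together these give
$$\xi(1-3u^2)\le u\ell(1-3\xi^2).$$
Thus $3\xi^2<1$, and it suffices to show that $(V-1)(1-3\xi^2)\le6\xi pV$.

Let $x=\max\{p,\xi\psi\}$. By (9), $x\le\xi$ and $x/3\le p\le x$, so $(p+x)^2\le\frac{16}3px$. Since $\xi<2/3$, (10) gives $V\le3p+3\xi\psi\le3(p+x)$. Consequently $V\le6\xi$ and $V^2\le48p\xi$. Writing $V=1+\theta$, we obtain
$$6\xi pV-(V-1)(1-3\xi^2)\ge\frac{V^3}{8}-(V-1)\Big(1-\frac{V^2}{12}\Big)=\frac{5\theta^3+13\theta^2-13\theta+3}{24}.$$
The last numerator equals $5\theta(\theta-\frac25)^2+17\theta^2-\frac{69}5\theta+3$. It is positive for $\theta>0$, because the quadratic part has negative discriminant. This proves (11).

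*Step 4: summation.* The sites $n\ge1$ with $3u_n^2<1$ form an initial segment $J$. If $J$ is empty, every term in (7) is nonnegative. Otherwise, let $c=\min\{1,\max_JV\}$.

We have $L(V-c)\ge0$, and $V\ge c$ at some site of $J$. Hence $V\ge c$ at every site beyond $J$. Using $\kappa\sum_{n\ge1}\psi_n(3u_n^2-1)=1-\psi_1$, we rewrite (7) as
$$M\,\partial_FY_F=c(1-\psi_1)+\kappa\sum_{n\ge1}\psi_n\big[(V_n-c)(3u_n^2-1)+6u_n\eta_nV_n\big].$$
A bracket could be negative only at a site of $J$ with $V_n>c$. In that case $c=1$, and (11) applies. ∎

### 3.3. Complex boundary values

We now take $F=0$ and omit the subscript. Put $\sigma=-b$, which is concave on $[0,\infty)$. Since $b(0)=-g(0)<0$ and $b(g(0))=0$, there is a unique $\beta>0$ with $\sigma(\beta)=\beta$. It satisfies $\beta<g(0)<1$. By concavity, $\sigma\ge\beta$ on $[0,\beta]$ and $b'>0$ on $[\beta,\infty)$. The offsite kink has central values $\pm\beta$, and the onsite kink has central values $0,\pm g(0)$.

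**Lemma 3.** *For some $\delta>0$, the functions $u_n(z)$, $n\ge1$, extend holomorphically to $\operatorname{Re}z>-\delta$, with $\operatorname{Re}u_n>0$. They converge to $1$ exponentially and locally uniformly. Furthermore,*
$$\operatorname{Im}b'(w)>0\qquad\text{for }\operatorname{Re}w\ge0,\ \operatorname{Im}w>0. \tag{12}$$
*As $|z|\to\infty$ with $\operatorname{Re}z\ge0$, we have $g(z)=O(|z|^{1/3})$, $g'(z)=O(|z|^{-2/3})$ and $b(z)\sim\kappa z^3$.*

*Proof.* The polynomial $P$ maps the imaginary axis into itself. For $\operatorname{Re}\nu>0$, the number of roots of $P(u)=\nu$ in the right half-plane is therefore constant. Taking $\nu$ large shows that there is exactly one, which we call $\varrho(\nu)$.

The function $\varrho$ is holomorphic, increasing on $(0,\infty)$, and preserves the sign of the imaginary part. Since $\operatorname{Re}P(u)\le P(\operatorname{Re}u)$ for $\operatorname{Re}u>0$, it also satisfies $\operatorname{Re}\varrho(\nu)\ge\varrho(\operatorname{Re}\nu)$.

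Take $v$ from (4) and $\delta=-v_0$. Iterate $u_n\mapsto\varrho(u_{n-1}+u_{n+1})$ for $n\ge1$, starting from $u_n=1$ and keeping $u_0=z$. The iterates are holomorphic and satisfy $\operatorname{Re}u_n\ge v_n$, so they form a normal family. For $0\le z<1$ they decrease to the solution of Lemma 1. Vitali's theorem gives the extension, and a second application gives $u_n\to1$. The convergence is exponential because $u_{n+1}=g(u_n)$ and $0<g'(1)<1$.

For $\operatorname{Im}z>0$, the iteration and the minimum principle give $\operatorname{Im}u_n>0$. Multiply $\psi_{n+1}+\psi_{n-1}=P'(u_n)\psi_n$ by $\bar\psi_n$, sum, and take imaginary parts:
$$-\operatorname{Im}g'(z)=6\kappa\sum_{n\ge1}\operatorname{Re}u_n\,\operatorname{Im}u_n\,|\psi_n|^2>0.$$
This proves (12).

Choose $K\ge1$ with $|P(u)|>4|u|$ for $|u|>K$. The equation at a site where $|u_n|$ is largest gives $|g(z)|\le\max\{K,|z|/3\}$. Then $P(g(z))=z+g(g(z))$ gives $\kappa g(z)^3\sim z$. Cauchy's estimate yields $b'(w)\sim3\kappa w^2$, and $g'=1/b'(g)$ gives the remaining bound. ∎

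Let $Q$ be the open first quadrant. By (12), $\operatorname{Re}b$ decreases strictly along upward vertical lines in $Q$, and $\operatorname{Im}b$ increases strictly along rightward horizontal lines. Hence
$$\Gamma_0=\{w\in Q:\operatorname{Re}b(w)=0\},\qquad \Gamma_1=\{w\in Q:\operatorname{Re}(b(w)+w)=0\}$$
are smooth graphs over $(g(0),\infty)$ and $(\beta,\infty)$, respectively, and both start on the real axis. The curve $g(it)$, $t>0$, lies in $\Gamma_0$ and runs from $g(0)$ to infinity, so it traces all of $\Gamma_0$.

The region
$$D_1=\{w\in Q:\operatorname{Re}b(w)<0<\operatorname{Re}(b(w)+w)\}$$
is bounded by $\Gamma_0$, $\Gamma_1$ and $[\beta,g(0)]$. In $D_1$ we have $\operatorname{Re}(P(w)+w)>0$ and $\operatorname{Re}b<0$, which force $\arg w\to\pi/6$ at infinity.

Along $\Gamma_1$, the function $b(w)+w$ is purely imaginary and has nonzero derivative. Its imaginary part therefore increases from $0$ to $+\infty$, and
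$$\operatorname{Im}b(w)>-\operatorname{Im}w\qquad\text{on }\Gamma_1. \tag{13}$$

## 4. The width of the pinning region

### 4.1. Unbiased case

Given $w$ with $\operatorname{Re}b(w)\le0$, put $\zeta=-b(w)$. We form a complex kink with $u_1=w$ and $u_0=-\zeta$. It is continued to the right by the half-lattice solution starting from $w$, and to the left by minus the one starting from $\zeta$. It satisfies (2) at every site except possibly $n=0$, where the defect is $b(\zeta)+w$. We apply the maximum principle first to its energy and then to its coupling energy.

**Lemma 4.**

1. *$\sigma(\sigma(w))>w$ for $\beta<w<g(0)$.*
2. *If $w\in Q$ and $\operatorname{Re}(b(w)+w)\ge0$, then $\operatorname{Im}b(w)>\operatorname{Im}w$. Moreover, $b'(\beta)\ge1$.*
3. *$\operatorname{Im}b(it)<t$ for $t>0$.*

*Proof.* Let $B$ be a primitive of $b$ that is real on the real axis, and define
$$E(w)=B(w)+B(\zeta)+w\zeta,\qquad dE=(b(\zeta)+w)\,d\zeta.$$
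The function $E$ is real on $[\beta,g(0)]$. On $\Gamma_0$ we have $w=g(it)$, $\zeta=-it$ and
$$b(\zeta)+w=i\,[\,2\operatorname{Im}g(it)-\operatorname{Im}P(it)\,]. \tag{14}$$
Thus $dE$ is real along $\Gamma_0$, and $E$ is real there too.

On $\Gamma_1$ we have $\bar\zeta=w+i\tau$, where $\tau=\operatorname{Im}(b(w)-w)$. Therefore
$$\operatorname{Im}E=-\int_0^\tau\operatorname{Re}\,[\,b(w+it)+w\,]\,dt.$$
The integrand vanishes at $t=0$ and decreases with $|\operatorname{Im}w+t|$. By (13), $\tau>-2\operatorname{Im}w$, so the integrand has the sign of $-t$ throughout the range of integration. Hence $\operatorname{Im}E\ge0$ on $\Gamma_1$, whatever the sign of $\tau$.

The function $E$ is nonconstant and is $O(|w|^{12})$. Since $\arg w\to\pi/6$ in $D_1$, this region lies in a sector of opening less than $\pi/12$ with a suitably distant vertex. The Phragmén–Lindelöf principle gives $\operatorname{Im}E>0$ in $D_1$. By Hopf's lemma, $E'\ne0$ at each smooth boundary point where $\operatorname{Im}E=0$.

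On $(\beta,g(0))$, Hopf's lemma gives $E'=b'(w)[\sigma(\sigma(w))-w]>0$. This is assertion 1.

If $\tau=0$ at a point of $\Gamma_1$, then $\zeta=\bar w$ and $b(\zeta)=-w$. Both $\operatorname{Im}E$ and $E'$ would vanish there, which is impossible. Since $\tau>0$ near infinity, $\tau>0$ on all of $\Gamma_1$. Every point below $\Gamma_1$ in $Q$ lies horizontally to the right of a point of $\Gamma_1$, so (12) gives the first part of assertion 2. Letting $w\to\beta$ along $\Gamma_1$ gives $b'(\beta)\ge1$.

Finally, the bracket in (14) cannot vanish for $t>0$, and it is positive for large $t$. Hence $\operatorname{Im}b(it)<\frac12\operatorname{Im}P(it)<t$. ∎

**Lemma 5.** *The function $Y=Y_0$ is strictly decreasing on $[0,1]$. If $\beta<w<g(0)$, $y=\sigma(w)$ and $k=1/b'(w)$, then*
$$(1-k)(w+y)+kY(w)>Y(y). \tag{15}$$

*Proof.* The function $A(z)=\sum_{n\ge0}(u_{n+1}-u_n)^2$ is holomorphic for $\operatorname{Re}z>-\delta$, and $Y=-A'/2$ by (6). The relation $A(z)=(g(z)-z)^2+A(g(z))$ and Lemma 3 give
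$$A(z)=z^2+O(|z|^{4/3}),\qquad A'(z)=2z+O(|z|^{1/3})\qquad(\operatorname{Re}z\ge0).$$
In particular, $\operatorname{Im}A'(it)/t$ is continuous on $[0,\infty)$ and tends to $2$. Let $c$ be the smallest nonnegative number for which $A_c(z)=A(z)+cz^2/2$ satisfies $\operatorname{Im}A_c'(it)\ge0$ for all $t>0$. Since $A_c'$ is real on the real axis and grows linearly, the Phragmén–Lindelöf principle gives
$$\operatorname{Im}A_c'\ge0\qquad\text{in }Q. \tag{16}$$
We shall show that $c=0$.

Consider
$$G(w)=A(w)+(w+\zeta)^2+A(\zeta)+c\zeta^2$$
on
$$D_2=\{w\in Q:\operatorname{Re}b(w)<0,\ \operatorname{Im}b(w)>\operatorname{Im}w\}.$$
By Lemma 4, $D_2$ contains $D_1$, and its closure does not meet the positive imaginary axis. We examine the three remaining parts of its boundary.

- On the real axis, $G$ is real.
- Near $\Gamma_0\cup\{g(0)\}$ we have $w=g(-\zeta)$ and $G=A_c(\zeta)+A_c(-\zeta)$. Thus $G$ is real on $\Gamma_0$.
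- Where $\operatorname{Im}b(w)=\operatorname{Im}w=t>0$, write $w=x+it$ and $\zeta=x'-it$. Lemma 4(2) gives $x'>x$. Since $w+\zeta$ is real, (16) yields
$$\operatorname{Im}G=-\int_x^{x'}\operatorname{Im}A'(\nu+it)\,d\nu-2cx't\le ct(x'-x)-2cx't\le0.$$

Throughout $D_2$, the point $\zeta$ lies in the fourth quadrant. At infinity, $G=(2+c)\zeta^2+O(|\zeta|^{4/3})$, and $\operatorname{Im}\zeta^2\le0$. For every $\varepsilon>0$, the harmonic function
$$\operatorname{Im}G-\varepsilon\operatorname{Re}\,(e^{i\pi/4}\zeta)^{3/2}$$
is therefore nonpositive on $\partial D_2$ and tends to $-\infty$ at infinity. Letting $\varepsilon\to0$ gives $\operatorname{Im}G\le0$ in $D_2$. Since $G$ is nonconstant, $\operatorname{Im}G<0$ in $D_1$.

At $\zeta=-it$, Hopf's lemma gives
$$0>\partial_{\operatorname{Re}\zeta}\operatorname{Im}G=-2\operatorname{Im}A_c'(it).$$
Near $\zeta=0$, the function $G=2A_c(0)+A_c''(0)\zeta^2+\cdots$ is even, and its imaginary part is negative in the fourth quadrant. A leading nonconstant term of degree four or more would change sign there, so $A_c''(0)>0$.

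Thus $\operatorname{Im}A_c'(it)/t$ is positive on $[0,\infty)$ and has a positive limit at infinity. Its infimum is positive, and the minimality of $c$ forces $c=0$.

Now (16) gives $A''\ge0$ on $[0,\infty)$. Since $A$ is analytic and $A''(0)>0$, the function $Y$ is strictly decreasing. On $(\beta,g(0))$, Hopf's lemma gives $dG/d\zeta>0$. As $dw/d\zeta=-k$, this is (15). ∎

### 4.2. Biased case

Let $0\le F<F_0$ and $m=-a_0(F)=a_0(-F)$. By (5) and Lemma 4, $b_F'\ge1$ on $[\beta,\infty)$ and $b_F(\beta)\le-\beta$. For each $y\in[m,\beta]$, there is therefore a unique $w\ge\beta$ with $b_F(w)=-y$. (The interval $[m,\beta]$ may be empty.) Since $b_F(a_+)=a_+\ge1$, we have $w<a_+(F)$.

We join the half-lattice solutions with $u_0=-y$ and $u_1=w$. The defect at $n=0$ is
$$R(y,\kappa,F)=w+b_{-F}(y)=q_+-q_-+\kappa f_F(-y), \tag{17}$$
where $q_+=w+y$ and $q_-=g_{-F}(y)-y$. By (5), $R$ is strictly increasing in $F$.

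**Lemma 6.** *For $F>0$, a kink exists if and only if $R\le0$ for some $y\in[m,\beta]$. Every zero of $R$ satisfies $m<y<\min\{\beta,a_+(-F)\}$.*

*Proof.* We first note that
$$y\ge0,\quad w\ge\beta,\quad b(w)>-y\qquad\Longrightarrow\qquad g(y)<w+2y. \tag{18}$$
Indeed, $b(w+2y)>y=b(g(y))$, and $b$ is increasing on $[\beta,\infty)$.

Since $g_{-F}\le g$, (18) gives $q_+>q_-$. Thus $R>0$ whenever $f_F(-y)\ge0$, which includes $y=m$ and $y\ge a_+(-F)$. If $R\le0$ somewhere, then $R$ has a zero in $(m,a_+(-F))$. By Lemma 1, this zero defines a kink.

Conversely, take any kink and shift it so that $u_0=-y\le0<u_1=w$. Uniqueness in Lemma 1 gives $b_F(w)=-y$, so $\sigma(w)<y$. The sequence $-u_{-n}$ is a subsolution of the unbiased problem, so $-u_{-1}\le g(y)$. The equation at $n=0$ then gives $\sigma(y)>w$.

Suppose that $y\ge\beta$. Since $\sigma(y)>0$, we have $y<g(0)$. Hence $\sigma(0)>y$, and $\sigma(\sigma(y))\ge y$ by Lemma 4(1). Concavity of $\sigma$ and $0<w<\sigma(y)$ imply $\sigma(w)>y$, a contradiction.

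Therefore $y<\beta$. Then $\sigma(w)<\beta$, so $w>\beta$. By (18), $\Delta u_0>0$. Thus $f_F(-y)<0$ and $y>m$. Lemma 1 now identifies the left half of the kink, and $R(y,\kappa,F)=0$. ∎

**Proposition 7.** *At every zero of $R$ with $F>0$, we have $\partial_\kappa R<0$.*

*Proof.* Let $k=1/b_F'(w)\le1$. Differentiating $b_F(w)=-y$ gives $\kappa\partial_\kappa w=k\,(q_+-Y_F(w))$. By (6) and (17),
$$X:=R-\kappa\partial_\kappa R=(1-k)(w+y)+kY_F(w)-Y_{-F}(y).$$
It suffices to prove that $X>0$.

Keep $w$ fixed and decrease the bias from $F$. The backward value of $w$ increases from $-y$. Stop at the first value $F'$ at which either this backward value or the bias reaches zero. Then
$$b_{F'}(w)=-y',\qquad 0\le y'\le y,\qquad F'y'=0.$$
Along the way, $w$ stays below $a_+$. Lemma 2 therefore gives $Y_F(w)\ge Y_{F'}(w)$. Applied to the left half, it also gives $Y_{-F}(y)\le Y(y)$.

By (5), $k\le k':=1/b_{F'}'(w)\le1$. Since $\eta_1\ge0$ and $f_{F'}(w)\ge0$, we also have $Y_{F'}(w)\le g_{F'}(w)-w\le w+y'$. Consequently,
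$$X\ge(1-k')(w+y')+k'Y_{F'}(w)-Y(y).$$

If $y'>0$, then $F'=0$ and $y'=\sigma(w)\in(0,\beta)$. Lemma 5 gives $X>Y(y')-Y(y)\ge0$.

If $y'=0$, then $w=g_{F'}(0)$. By (6), Lemma 2 and Lemma 5,
$$X\ge Y_{F'}(0)-Y(y)\ge Y(0)-Y(y)>0.\qquad∎$$

### 4.3. The pinning boundaries

*Proof of Theorem 2.* A kink exists at $F=0$, and by symmetry we may assume $F>0$.

Lemma 4(1) says that $R(y,\kappa,0)<0$ for $0<y<\beta$. Thus kinks exist for small $F$. As $F\to F_0$, both $m$ and $a_+(-F)$ tend to $1/\sqrt3$. At a zero of $R$, the terms $q_-$ and $f_F(-y)$ would then tend to zero, while $q_+\ge\beta$. So there are no kinks for $F$ near $F_0$.

Since $R$ is continuous and increasing in $F$, and $m$ increases with $F$, Lemma 6 shows that kinks exist exactly for $F\le F_c(\kappa)$, where $0<F_c<F_0$. Moreover, $0<F<F_c(\kappa)$ holds exactly when $R<0$ at some $y\in(m,\beta)$. The latter condition is open in $(\kappa,F)$, and the condition in Lemma 6 is closed. Hence $F_c$ is continuous.

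At $F=F_c(\kappa)$, take a zero $y$ of $R$. By Proposition 7, $R(y,\kappa',F)<0$ for all $\kappa'$ slightly larger than $\kappa$. Thus $F_c(\kappa')>F_c(\kappa)$. A continuous function with this property at every point is strictly increasing.

It remains to find the limits. The equation for $\beta$ gives $\kappa(1-\beta^2)<3$, so $\beta\to1$ as $\kappa\to\infty$. For fixed $F<F_0$, we have $R(1/\sqrt3,\kappa,F)/\kappa\to F-F_0<0$. Hence $F_c\to F_0$.

For the other limit, any kink satisfies
$$q_n^2=-\kappa\sum_{j\le n}f_F(u_j)(u_{j+1}-u_{j-1}),\qquad q_n=u_{n+1}-u_n.$$
Its steps are therefore $O(\sqrt\kappa)$. Letting $n\to\infty$ shows that the trapezoidal sum for $\int_{a_-}^{a_+}f_F$ with nodes $u_j$ vanishes. This integral is thus $O(\kappa)$. It vanishes at $F=0$ and has $F$-derivative $a_+-a_-\ge\sqrt3$, so $F_c=O(\kappa)$. ∎

*Proof of Theorem 1.* By Theorem 2, a kink exists at $\mu\ne-2/9$ exactly when
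$$C\le C_*(\mu)=\frac{2(\mu+1/3)}{F_c^{-1}(|F(\mu)|)}.$$
This function is continuous. It tends to $\infty$ at $-2/9$ and to $0$ at $-1/4$ and $0$. On $(-1/4,-2/9)$, the numerator increases and the denominator decreases, so $C_*$ is strictly increasing.

For $\mu\in(-2/9,0)$, take a kink at $C=C_*(\mu)$. Vary $\mu$ while keeping $C$ and $\phi_0$ fixed, and solve (1) at all sites $n\ne0$. The left side of (1) at $n=0$ is a positive multiple of $R$. By Green's identity, its derivative in $\mu$ is
$$\sum_{n\in\mathbb Z}\phi_n\,\frac{\partial\phi_n}{\partial\phi_0}>0.$$
Thus $R<0$ for all $\mu'$ slightly smaller than $\mu$, which means $C_*(\mu')>C_*(\mu)$. By continuity, $C_*$ is strictly decreasing on $(-2/9,0)$. The inverses of its two branches are $\mu_-$ and $\mu_+$. ∎

### 4.4. Droplets and bubbles

*Proof of the Corollary.* By symmetry, it suffices to treat droplets.

Suppose that $|F|<F_c(\kappa)$, and let $U^\pm$ be kinks with biases $\pm F_c$. At bias $F$, the sequence $U^-$ is a subsolution and $U^+$ is a supersolution, each with a fixed positive margin. Their limits are strictly ordered, so $U^-\le U^+$ after a shift.

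Consider $U^\pm_{N-|n|}$, with $N$ and $n$ both integers or both half-integers. Folding changes the equation only at the center, by an amount that tends to zero as $N\to\infty$. For large $N$, these sequences remain an ordered sub- and supersolution.

For small $\varepsilon$, the iteration $u\mapsto u+\varepsilon(\Delta u+\kappa f_F(u))$ preserves order, symmetry and monotonicity in $|n|$. It therefore yields a symmetric single-hump solution between them. The limit of this solution is a zero of $f_F$ not exceeding $a_-(F_c)$, so it equals $a_-(F)$. Its width is at least $2N-O(1)$.

Conversely, suppose that there are droplets of unbounded width. After reflections, we may assume that their increasing flanks contain unboundedly many sites above $a_0$. Shift them so that these flanks cross a fixed level in $(a_-,a_0)$ between $n=-1$ and $n=0$.

A subsequence converges pointwise to a bounded, nonconstant, nondecreasing solution with left limit $a_-$. Its right limit cannot be $a_0$, since the solution would then be convex and bounded on $\mathbb Z$. By the strong maximum principle it is strictly increasing, so it is a kink. Hence $C\le C_*(\mu)$. ∎

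## 5. Conclusions

We have proved that the pinning regions of discrete quantum droplets and bubbles are strictly nested over the whole range of couplings. The result covers the intermediate regime in which neither approximation of [3] applies. It also shows that, at a fixed chemical potential, arbitrarily wide droplets and bubbles disappear at a single critical coupling and never reappear.

The proof has two main ingredients. At the Maxwell point, the maximum principle for complex kinks fixes the sign of the response to a change of coupling. Away from that point, a real inequality for half-lattice solutions shows that the bias preserves this sign.

The theorem gives no new formula for $W(C)$ and makes no claim about dynamical stability. For future work, a quantitative form of Lemma 5 may give explicit bounds on $W'(C)/W(C)$ at all couplings. It would also be interesting to know whether the nesting persists for the cubic-quintic nonlinearity, for which the kink lacks the reflection symmetry used here.
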